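# Faster Algorithms and Sharper Lower Bounds for k-Center below Factor 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Kirkpatrick, Vassilevska Williams and Wein showed that $k$-Center in unweighted graphs can be approximated below factor 2 faster than by brute force, if a small additive error is allowed. For every fixed ratio below 2, their algorithms still take $n^{k-O(1)}$ time. We obtain ratio $5/3$ in $\tilde O(n^{k/2+1})$ time, ratio $3/2$ in $n^{k-1+o(1)}$ time, and ratio $2-\varepsilon$ in $n^{O(k/\sqrt{\log(1/\varepsilon)})+O(1)}$ time. We also improve their main hardness theorem exponentially, reducing the loss in the exponent from $\mathrm{poly}(1/\varepsilon)$ to $\log_2(1+1/\varepsilon)$. Under the Orthogonal Vectors hypothesis, these results determine the exponent exactly for ratios in $[3/2,5/3)$ when $k\ge10$, and up to an additive $3/2$ for ratios in $[5/3,13/7)$ when $k\ge4$.

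## 1. Introduction

Let $G=(V,E)$ be a connected, undirected, unweighted graph with $n$ vertices and $m$ edges. The *radius* of $T\subseteq V$ is $\max_v d(v,T)$. Let $R_k(G)$ be the least radius of a set of at most $k$ vertices. A $(\rho,\beta)$-approximation outputs at most $k$ vertices of radius at most $\rho R_k(G)+\beta$. Throughout, $k$ and all approximation parameters are constants, and $\tilde O$ hides polylogarithmic factors.

### Previous results

Ratio 2 is achievable in polynomial time [Gon85]. Below 2, the best results I know are those of Jin, Kirkpatrick, Vassilevska Williams and Wein [JKVW25]. For general $k$ they give three randomized algorithms.

* A $(2-\frac1{2k-1},\,1-\frac1{2k-1})$-approximation in $\tilde O(mn+n^{k/2+1})$ time. Fast matrix multiplication reduces this to $n^{k/2+O(1/k)}$.
* A $(3/2,1/2)$-approximation in $n^{k-1+1/(k+1)+o(1)}$ time, for $k\ge10$.
* For $1\le s\le k$, a $(2-\frac1{2s},\,1-\frac1{2s})$-approximation in $\tilde O(mn+n^{k-s+1+s(s+1)/(2k+2)})$ time. Fast matrix multiplication saves up to a factor $n$.

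Their main hardness result [JKVW25, Theorem 1.1] assumes the Strong Exponential Time Hypothesis (SETH). It states that distinguishing $R_k\le(2t+1)\ell$ from $R_k\ge(4t+1)\ell$ needs $n^{k/f(t)-1-o(1)}$ time, where their construction has $t\le f(t)\le t^2$.

### New algorithms

**Theorem 1.** For $k\ge4$ there is a deterministic combinatorial $(5/3,2/3)$-approximation running in $\tilde O(n^{k/2+1})$ time.

**Theorem 2.** For $k\ge10$ there is a deterministic $(3/2,1/2)$-approximation running in $n^{k-1+o(1)}$ time.

**Theorem 3.** For all integers $k,p\ge1$, each of the following can be computed in $\tilde O(n^3+n^{8k/p+1})$ time, with probability $1-O(1/n)$:

* (a) at most $k$ vertices of radius at most $(2-10^{-2p^2-2})R_k(G)+1$;
* (b) at most $pk$ vertices of radius at most $(2-10^{-2p-2})R_k(G)+1$.

By (a), for every $c>0$ some ratio below 2, independent of $k$, is achievable in $n^{ck+O(1)}$ time. The earlier algorithms give this for no $c<1$.

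### New lower bound

Recent preprints claim to refute the Exponential Time Hypothesis, and hence SETH (see [Ope26, MIT26]). This would make statements conditional on SETH vacuous. We therefore state our hardness result as an unconditional reduction from Orthogonal Vectors.

In *$K$-OV*, written in set notation, we are given families $A_1,\dots,A_K$, each of $N$ subsets of $[M]$. We must decide whether one set can be chosen from each family so that their union is $[M]$. The (moderate-dimension) *OV hypothesis* says that for no $K\ge2$ and $\delta>0$ can this be solved in $N^{K-\delta}\,\mathrm{poly}(M)$ time. SETH implies it [Wil05]. I know of neither a converse nor a refutation of it.

Let $\mathrm{Gap}(k,t,\ell,C)$ be the problem of distinguishing
$$R_k(G)\le(2t+1)\ell\qquad\text{from}\qquad R_{Ck}(G)\ge(4t+1)\ell .$$
The case $C=1$ is the problem in [JKVW25, Theorem 1.1].

**Theorem 4.** Fix integers $t,\ell,C\ge1$. Put $j=\lceil\log_2(t+1)\rceil$ and let $k\ge j+2$. There is a deterministic reduction from $(k-1)$-OV to $\mathrm{Gap}(k,t,\ell,C)$ that runs in $N^j\,\mathrm{poly}(M,\log N)$ time and outputs a graph with $m=O(n)$. Hence, under the OV hypothesis, this problem needs $n^{(k-1)/j-o(1)}$ time.

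Thus $f(t)$ is replaced by $\lceil\log_2(t+1)\rceil$.

**Corollary 5.** Let $0<\varepsilon\le1$, $j=\lfloor\log_2(1+1/\varepsilon)\rfloor$ and $k\ge j+2$. Under the OV hypothesis, for every constant $\beta$, a $(2-\varepsilon,\beta)$-approximation needs $n^{(k-1)/j-o(1)}$ time.

*Proof.* Take $t=2^j-1$, so that $\varepsilon(2t+1)>1$. For large $\ell$ we have $(2-\varepsilon)(2t+1)\ell+\beta<(4t+1)\ell$. ∎

The table compares exponents of $n$ for large $k$ and constant additive error. All lower bounds are conditional.

| Ratio | Previous lower | New lower | New upper | Previous upper |
|---|---|---|---|---|
| $[3/2,5/3)$ | $k-1$ | $k-1$ | $k-1$ | $k-1+\frac1{k+1}$ |
| $[5/3,9/5)$ | $k/2-1$ | $(k-1)/2$ | $k/2+1$ | $k-O(1)$ |
| $[9/5,13/7)$ | $k/3-1$ | $(k-1)/2$ | $k/2+1$ | $k-O(1)$ |
| $2-\varepsilon$ | $k/\mathrm{poly}(1/\varepsilon)$ | $\Omega(k/\log\frac1\varepsilon)$ | $O(k/\sqrt{\log\frac1\varepsilon})$ | $k-O(1/\varepsilon)$ |

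The logarithm in Theorem 4 is optimal up to a constant factor. If $t\ge10^{2p+2}$ and $C\ge p$, then on a yes-instance Theorem 3(b) finds at most $Ck$ vertices of radius less than $(4t+1)\ell$. So for $C\ge\log_2 t$, the gap problem can be solved in $n^{O(k/\log t)+O(1)}$ time. For exactly $k$ centers, the gap between $\log$ and $\sqrt{\log}$ in the last row remains open.

## 2. Preliminaries

Write $B(v,r)=\{x:d(v,x)\le r\}$. All algorithms first compute all distances in $O(n^3)$ time.

**Fixing the radius.** Each algorithm receives an integer $R$ and searches for a set of some target radius, verifying any set it outputs. We prove that it succeeds whenever $R\ge R_k(G)$. Binary search then finds a successful $R\le R_k(G)$. In the analyses, $c_1,\dots,c_k$ is a fixed solution of radius at most $R$, and its members are the *true centers*.

**Greedy covers.** Put $H=1+\ln n$. Given $X\subseteq V$ and $r$, the greedy set cover algorithm finds, in $O(n^2)$ time, a set $S\subseteq V$ such that every vertex of $X$ is within distance $r$ of $S$. We use two standard guarantees.

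* (G1) The size of $S$ is at most $H$ times the minimum possible.
* (G2) If $|B(x,r)|\ge s$ for all $x\in X$, then $|S|\le Hn/s$.

**Branching.** Suppose a procedure makes $O(1)$ choices, each from a list that may depend on earlier choices. Abandon a run just before the product of its list sizes would exceed $Q$. Then there are $O(Q)$ partial runs. Indeed, uniformly random choices reach each partial run of a given length with probability at least $1/Q$.

## 3. Ratio 5/3: proof of Theorem 1

Put $\alpha=\lfloor R/3\rfloor$ and $r=R-\alpha$. The target radius is $R+r\le\frac53R+\frac23$. A vertex within distance $r$ of a true center can replace that center at the target radius.

For each $y\in V$, let $\Lambda(y)$ be a greedy cover of $B(y,R)$ by balls of radius $r$. Computing all these lists takes $O(n^3)$ time. A short list $\Lambda(y)$ lets us replace the true center of $y$ cheaply. The next lemma shows that a long list forces a nearby true center to have a large ball.

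**Lemma 6.** For every $y$ there is an $i$ with $d(y,c_i)\le R+r$ and $|\Lambda(y)|\le kH\,|B(c_i,r)|$.

*Proof.* Let $W$ be the union of the balls $B(c_i,r)$ over those $i$ with $d(y,c_i)\le R+r$. By (G1), it suffices to show that every $v\in B(y,R)$ is within distance $r$ of $W$.

On a shortest path from $y$ to $v$, take $x$ with $d(y,x)\le r$ and $d(x,v)\le\alpha$. Some true center $c_i$ has $d(x,c_i)\le R$, and so $d(y,c_i)\le R+r$. On a shortest path from $x$ to $c_i$, take $z$ with $d(x,z)\le\alpha$ and $d(z,c_i)\le r$. Then $z\in W$ and $d(v,z)\le2\alpha\le r$. ∎

Order the true centers so that $|B(c_i,r)|$ is nonincreasing in $i$. Let $\nu_i$ be $|B(c_i,r)|$ rounded up to a power of two. We try all $O(\log^k n)$ possibilities for $(\nu_1,\dots,\nu_k)$.

Let $h$ be the number of indices with $\nu_i>\sqrt n$, and put $\mu_i=\max(\nu_i,\sqrt n)$. For $i\le h$, let $S_i$ be a greedy cover of $\{v:|B(v,r)|\ge\nu_i/2\}$ by balls of radius $r$. By (G2), $|S_i|=\tilde O(n/\nu_i)$. Let $\pi_i(v)$ be a fixed nearest vertex of $S_i$ to $v$. For the correct $\nu_i$ we have $d(c_i,\pi_i(c_i))\le r$.

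**Algorithm.** For each $q^*\in\{0,\dots,k-h\}$, put $e=\min(h,q^*)$ and try all choices in the following steps.

1. For $i\le e$, choose $z_i\in V$ and put $s_i=\pi_i(z_i)$. For $e<i\le h$, choose $s_i\in S_i$. Set $T=\{s_1,\dots,s_h\}$.
2. For $q=k-h$ down to $q^*+1$: take the first vertex $y$ with $d(y,T)>R+r$ and $|\Lambda(y)|\le kH\mu_q$, abandoning the run if there is none. Choose a vertex of $\Lambda(y)$ and add it to $T$.
3. Output $T\cup\{z_1,\dots,z_e\}$ if its radius is at most $R+r$.

The output has at most $h+(k-h-q^*)+e\le k$ vertices.

**Correctness.** Consider an ideal process, which does not depend on $q^*$. Start from $T=\{\pi_i(c_i):i\le h\}$. Perform the iterations of step 2 for $q=k-h,\dots,1$, for as long as a suitable $y$ exists. In each iteration, pick a true center $c_i\in B(y,R)$ and add a vertex of $\Lambda(y)$ within distance $r$ of it. Since $d(y,T)>R+r$, this center was not yet within distance $r$ of $T$.

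If all $k-h$ iterations take place, every true center ends within distance $r$ of $T$. Then the algorithm succeeds with $q^*=0$.

Otherwise, let $q^*\ge1$ be the value of $q$ at which no suitable $y$ exists. With $z_i=c_i$ for $i\le e$, some run of the algorithm reproduces the ideal set $T$. Every $y$ with $d(y,T)>R+r$ has $|\Lambda(y)|>kH\mu_{q^*}$. For such a $y$, Lemma 6 gives an $i$ with
$$d(y,c_i)\le R+r\qquad\text{and}\qquad\nu_i>\max(\nu_{q^*},\sqrt n).$$
Hence $i<q^*$ and $i\le h$, so $i\le e$. Thus $y$ is within distance $R+r$ of $z_i$, and the run succeeds.

**Running time.** Put $g_i=\mu_i/\sqrt n$. Then $g_i\ge1$, with equality for $i>h$. Up to polylogarithmic factors, the number of runs is at most
$$n^e\prod_{e<i\le h}\frac{\sqrt n}{g_i}\prod_{q^*<q\le k-h}\sqrt n\,g_q
\;=\;n^{(k+e-q^*)/2}\cdot\frac{\prod_{q^*<q\le k-h}g_q}{\prod_{e<i\le h}g_i}.$$
Since $e\le q^*$, the exponent is at most $k/2$, and every factor $g_q>1$ of the numerator also occurs in the denominator. So there are $\tilde O(n^{k/2})$ runs, each taking $O(n)$ time. For $k\ge4$, the bound $\tilde O(n^{k/2+1})$ also covers the preprocessing. ∎

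## 4. Ratio 3/2: proof of Theorem 2

Put $r=\lceil R/2\rceil$. The target radius is $R+r\le\frac32R+\frac12$.

Let $S$ be a greedy cover of $\{v:|B(v,r)|\ge n^{1/3}\}$ by balls of radius $r$. Call $v$ *light* if $d(v,S)>r$. While some ball $B(x,r)$ contains at least $n^{1/3}$ light vertices, add $x$ to $S$. This step, in the spirit of the cluster bounding of Thorup and Zwick [TZ01], is repeated at most $n^{2/3}$ times. At the end:

* $|S|=\tilde O(n^{2/3})$;
* every light $v$ has $|B(v,r)|<n^{1/3}$;
* every ball of radius $r$ contains fewer than $n^{1/3}$ light vertices.

We run one search for each of the following three cases.

**Case A: two true centers are within distance $R$ of each other.** Some vertex is within distance $r$ of both, so $k-1$ vertices achieve the target radius. We find them by the method of Eisenbrand and Grandoni [EG04].

Form a 0/1 matrix with a row for each $\lfloor\frac{k-1}2\rfloor$-tuple of vertices and a column for each vertex. An entry is 1 when the vertex is farther than $R+r$ from the tuple. Multiply this by the transpose of the analogous matrix for $\lceil\frac{k-1}2\rceil$-tuples. The zero entries of the product are the solutions.

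Coppersmith [Cop97] showed that an $n^4\times n$ matrix can be multiplied by an $n\times n^4$ matrix in $n^{8+o(1)}$ time. Both tuple lengths are at least 4, so blockwise multiplication takes $n^{k-1+o(1)}$ time.

**Case B: at least six true centers are not light.** Try all ways to choose six vertices from $S$ and $k-6$ from $V$. There are $\tilde O(n^{k-2})$ candidates, each checked in $O(n)$ time.

**Case C: neither A nor B holds.** Guess the $h\le5$ true centers that are not light. Find the others one at a time, as follows.

Take the first light vertex $y$ at distance more than $R$ from all known centers. One exists, because any unknown center qualifies. A true center $c\in B(y,R)$ is unknown, and hence light. Guess $x\in B(y,r)$ with $d(x,c)\le r$, and then guess $c$ among the light vertices of $B(x,r)$. Each guess has fewer than $n^{1/3}$ options. For the last center, use $x$ and omit the second guess.

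The number of runs is at most
$$n^{h+2(k-h)/3-1/3}=n^{k-(k-h+1)/3}\le n^{k-2},$$
since $k-h\ge5$. Each run takes $O(n)$ time. ∎

## 5. Ratio 2 − ε: proof of Theorem 3

Let $L=2p^2$ for part (a) and $L=2p$ for part (b). Define scales
$$w_0=\lfloor R/10^{L+2}\rfloor,\qquad w_b=10^b w_0\quad(1\le b\le L+1).$$
The target radius is $2R-w_0\le(2-10^{-L-2})R+1$. If $w_0=0$, the 2-approximation of [Gon85] suffices, so assume $w_0\ge1$. In this section a set *covers* the vertices within distance $2R-w_0$ of it.

### 5.1 Candidate lists

For $1\le b\le L+1$, let $N_b(x)$ be a maximal subset of $B(x,4w_b)$ whose pairwise distances exceed $2w_b$. Let $\Lambda_b(x)$ be a smallest set among $N_b(x),\dots,N_{L+1}(x)$. Put
$$\varphi_b(x)=\log_n|\Lambda_b(x)|.$$
Then $\varphi_b(x)\in[0,1]$, and it is nondecreasing in $b$. We need two properties.

* **(P1)** Every $c\in B(x,R)$ is within distance $R-2w_b$ of $\Lambda_b(x)$.
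* **(P2)** Some $x'\in B(x,4w_b)$ has $|B(x',w_b)|\le n^{-\varphi_b(x)}\,|B(x,5w_b)|$.

For (P1), write $\Lambda_b(x)=N_{b'}(x)$ with $b'\ge b$. Since $4w_{b'}\le R$, the vertex $c$ is within distance $R-4w_{b'}$ of some vertex of $B(x,4w_{b'})$. By maximality, that vertex is within distance $2w_{b'}$ of $N_{b'}(x)$.

For (P2), the balls $B(x',w_b)$ with $x'\in N_b(x)$ are disjoint subsets of $B(x,5w_b)$, and there are at least $|\Lambda_b(x)|$ of them.

The main lemma finds, near any vertex, another vertex whose lists are short in total over all smaller scales.

**Lemma 7.** For every $y\in V$ and $1\le a\le L$, there is an $x\in B(y,5w_a)$ with $\sum_{b=1}^a\varphi_b(x)\le3$.

*Proof.* Maintain a vertex $x$, initially $y$, and a set $Z\subseteq\{1,\dots,a\}$, initially empty. For $1\le b\le a$, define a threshold depending on the current $Z$:
$$\tau_b=2^{-1-|\{b+1,\dots,a\}\setminus Z|}.$$
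While some $b\notin Z$ has $\varphi_b(x)>\tau_b$, make a *move of scale $b$*: replace $x$ by the vertex $x'$ of (P2), insert $b$ into $Z$, and delete all smaller scales from $Z$. Each move increases $\sum_{b\in Z}2^b$, so the process ends.

*Distance travelled.* Between two moves of the same scale there is a move of larger scale. By induction on $i$, a sequence of consecutive moves of scales at most $b$ therefore contains at most $2^i$ moves of scale $b-i$. Its total length is at most
$$\sum_{i\ge0}2^i\cdot4w_b\,10^{-i}=5w_b.\tag{1}$$
In particular, the final $x$ lies in $B(y,5w_a)$.

*Volume lost.* From now on $x$, $Z$ and $\tau_b$ have their final values. For $b\in Z$, let the last move of scale $b$ go from $v_b$ to $v_b'$. All later moves have smaller scale, since $b$ was not deleted. Thus $\tau_b$ has not changed since that move, and
$$|B(v_b',w_b)|\le n^{-\tau_b}\,|B(v_b,5w_b)|.\tag{2}$$
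Let $b'<b$ be consecutive elements of $Z$. The last move of scale $b'$ comes after the last move of scale $b$. By (1), $d(v_b',v_{b'})\le5w_{b-1}=w_b/2$. Also $5w_{b'}\le w_b/2$. Hence
$$B(v_{b'},5w_{b'})\subseteq B(v_b',w_b).$$
Chain these inclusions with (2). Every ball has between 1 and $n$ vertices, so $\sum_{b\in Z}\tau_b\le1$.

*Summing.* For $b\notin Z$ we have $\varphi_b(x)\le\tau_b$, since the process has ended. These thresholds are distinct members of $\{\frac12,\frac14,\dots\}$, so they sum to at most 1.

For $b\in Z$ we claim $\varphi_b(x)\le2\tau_b$. If $\{b+1,\dots,a\}\subseteq Z$, then $2\tau_b=1$ and the claim holds. Otherwise, let $b'$ be the least element of $\{b+1,\dots,a\}\setminus Z$. Then $\varphi_b(x)\le\varphi_{b'}(x)\le\tau_{b'}=2\tau_b$.

The total is therefore at most $1+2=3$. ∎

Fix such a vertex $x_a(y)$ for each $a$ and $y$. All lists and all vertices $x_a(y)$ can be computed directly in $O(n^3)$ time.

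### 5.2 Covering a sample

**Lemma 8.** Let $X\subseteq V$ be nonempty and let $0\le h\le L-2p$. There is a set $I\subseteq[k]$, together with $y_i\in X$, scales $a_i,b_i$ and vertices $s_i\in\Lambda_{b_i}(x_{a_i}(y_i))$ for $i\in I$, such that:

1. $\{s_i:i\in I\}$ covers $X$;
2. $\prod_{i\in I}|\Lambda_{b_i}(x_{a_i}(y_i))|\le n^{7|I|/p}$;
3. for $i\in I$, $\;d(c_i,X)\le R+5w_{h+2p}$ and $d(c_i,s_i)\le R-2w_{h+1}$.

*Proof.* Let $J=\{h+p+1,\dots,h+2p\}$. Put $i$ in $I$ if $d(c_i,x_a(y))\le R$ for some $a\in J$ and $y\in X$. Choose such a pair $(a_i,y_i)$ with $a_i$ largest, and write $x^i=x_{a_i}(y_i)$. By Lemma 7,
$$\sum_{a\in J}\ \sum_{i\in I:\,a_i\ge a}\varphi_{a+1}(x^i)\le\sum_{i\in I}\Big(\varphi_{a_i+1}(x^i)+\sum_{b\le a_i}\varphi_b(x^i)\Big)\le4|I|.$$
Fix $a\in J$ for which the inner sum on the left is at most $4|I|/p$.

Set $b_i=a+1$ if $a_i\ge a$, and $b_i=h+1$ otherwise. Since $a_i>h+p$, monotonicity and Lemma 7 give $\varphi_{h+1}(x^i)\le3/p$. This proves item 2.

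By (P1), choose $s_i\in\Lambda_{b_i}(x^i)$ with $d(c_i,s_i)\le R-2w_{b_i}$. Together with $d(c_i,y_i)\le R+5w_{a_i}$, this proves item 3.

Finally, let $y\in X$. Some $c_i$ is within distance $R$ of $x_a(y)$. Then $i\in I$ and $a_i\ge a$, so
$$d(y,s_i)\le5w_a+R+(R-2w_{a+1})\le2R-w_0.$$
This proves item 1. ∎

### 5.3 The algorithms

We use random sampling in the style of Clarkson [Cla95]. There are at most $p$ rounds. In each round, let $U$ be the set of vertices not covered by those chosen so far, and stop if $U$ is empty. Otherwise draw a sample $X$ of $\lceil(k+2)n^{1/p}\ln n\rceil$ independent uniform elements of $U$, and choose at most $k$ further vertices that cover $X$.

A fixed set that leaves at least an $n^{-1/p}$ fraction of $U$ uncovered covers $X$ with probability at most $n^{-k-2}$. There are at most $n^k$ nonempty sets of size at most $k$. So with probability at least $1-n^{-2}$, *every* such set that covers $X$ leaves fewer than $n^{-1/p}|U|$ vertices of $U$ uncovered. After $p$ such rounds, everything is covered.

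**Part (b).** In each round, enumerate all choices of at most $k$ quadruples $(y_i,a_i,b_i,s_i)$ with $y_i\in X$ and $s_i\in\Lambda_{b_i}(x_{a_i}(y_i))$, subject to the product of these list sizes being at most $n^{7k/p}$. There are $O(|X|^k n^{7k/p})=\tilde O(n^{8k/p})$ choices. By Lemma 8 with $h=0$, at least one covers $X$. Keep any choice that does. In total we select at most $pk$ vertices.

**Part (a).** Now branch over the choices of all rounds together, drawing fresh samples in each branch. Allow at most $k$ quadruples in total, with the product of all their list sizes at most $n^{7k/p}$. By the branching bound of Section 2, there are $\tilde O(n^{8k/p})$ partial runs.

Consider the run that, in round $q$, makes the choices of Lemma 8 with $h=L-2pq$. We claim that its index sets $I$ are pairwise disjoint.

Suppose $i\in I$ in a round with parameter $h$, and let $s_i$ be the vertex chosen then. Later rounds have parameters $h'$ with $h'+2p\le h$. If $i$ occurred again, item 3 would give a vertex $y$ in a later sample with
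$$d(y,s_i)\le(R+5w_h)+(R-2w_{h+1})\le2R-w_0.$$
This is impossible, because samples consist of uncovered vertices.

Hence the sizes $|I|$ sum to at most $k$, and by item 2 this run respects both limits. It covers every sample, so with probability at least $1-p/n^2$ it covers $V$.

In both parts, each partial run takes $\tilde O(n)$ time. A union bound over the binary search completes the proof. ∎

## 6. The lower bound: proof of Theorem 4

As in [JKVW25], we pass through a gap version of Set Cover and use an extra hub as a center. Their construction spends a new copy of the set cover solution on each layer of the graph. Ours uses a single copy, and instead lets each vertex remember up to $j$ sets. Vertices that remember tuples also appear in lower bounds for Diameter, for example in [DLV21].

Put $K=k-1$ and $h=(j+1)Ck$.

### 6.1 Creating a gap

The following is a version of Lin's gap-producing reduction [Lin19]. We include a proof.

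**Lemma 9.** In $N\,\mathrm{poly}(M,\log N)$ time, a $K$-OV instance can be turned into a system $A$ of $KN$ sets over a universe $\mathcal U$ of size $\mathrm{poly}(M,\log N)$, with the following property. For a yes-instance, $K$ sets cover $\mathcal U$. For a no-instance, no $h$ sets cover $\mathcal U$.

*Proof.* Index the new sets by the disjoint union $A=A_1\sqcup\dots\sqcup A_K$. Label its members by distinct binary strings of length $O(\log N)$. Let $F$ consist of the $O(\log^hN)$ maps $A\to\{0,1\}^h$ that read $h$ fixed positions of the label, with repetitions allowed. Every $T\subseteq A$ with $|T|\le h$ is mapped injectively by some $f\in F$: repeatedly add a position that separates two members not yet separated.

Let $\mathcal U$ consist of all pairs $(f,g)$ with $f\in F$ and $g:(\{0,1\}^h)^K\to[M]$. The new set indexed by $a\in A_i$ contains $(f,g)$ if some $q=(q_1,\dots,q_K)$ has $q_i=f(a)$ and $g(q)\in a$.

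Suppose $a_1,\dots,a_K$ solve the OV instance. Given $(f,g)$, take $q=(f(a_1),\dots,f(a_K))$. Some $a_i$ contains $g(q)$, so its new set contains $(f,g)$.

Now consider a no-instance and $T\subseteq A$ with $|T|\le h$. Choose $f$ injective on $T$. For each $q$ and each $i$, at most one $a\in T\cap A_i$ has $f(a)=q_i$. For fixed $q$, these sets together miss some element of $[M]$, which we take as $g(q)$. Then $T$ does not cover $(f,g)$. ∎

For $b\in\mathcal U$, let $A(b)$ be the family of new sets containing $b$. We may assume every $A(b)$ is nonempty. Otherwise we output a long path as a fixed no-instance.

### 6.2 The graph

Put $R=(2t+1)\ell$ and $D=2R-\ell=(4t+1)\ell$.

A *state* is a triple $(b,\tau,v)$, where $b\in\mathcal U$, $\tau\ge0$ is an integer, and $v:A\to\mathbb Z_{\ge0}$. It is *shallow* if $\tau<R-\ell=2t\ell$, and *deep* otherwise.

Start with a hub $z$, a *set vertex* for each $a\in A$, and a *root* state $y_b=(b,0,0)$ for each $b\in\mathcal U$. Apply the following rule exhaustively, treating equal triples as the same vertex.

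> For every shallow state $x_0=(b,\tau,v)$ present and every $a\in A(b)$, add the path $x_0,x_1,\dots,x_{R-1},a$, called a *leg*. Here $x_u=(b,\tau+u,v_u)$, where
> $$v_u(a)=\max\{v(a)-u,\;u-\ell,\;0\},\qquad v_u(a')=\max\{v(a')-u,\;0\}\quad(a'\ne a).$$

Then join every deep state and every set vertex to $z$ by a new path of length $R$, called a *hub path*. Finally, attach to $z$ as many leaves as there are edges so far. The resulting graph is connected and has $m=O(n)$.

**Lemma 10 (size).** Every state present has $|\operatorname{supp}v|\le j$. The graph has $O(|\mathcal U||A|^j)$ edges and can be built in time near-linear in this bound.

*Proof.* Every leg edge is the last step of a walk of the following form. Start at some root $y_b$. For $i=1,\dots,q$, take $u_i\ge1$ steps along the leg from the current state towards some $a_i\in A(b)$. Legs start at shallow states, so
$$u_1+\dots+u_{q-1}<2t\ell,\qquad u_q\le R.\tag{3}$$
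There are only $O(1)$ such length sequences.

If the walk ends at a state, then $v(a)$ is the maximum of 0 and the quantities
$$u_i-\ell-(u_{i+1}+\dots+u_q)\qquad\text{over all }i\text{ with }a_i=a.$$
Call $i$ *visible* if its quantity is nonnegative. One step before the end of the walk, each quantity is larger by at most 1. So an invisible index contributes to neither endpoint of the edge. If the walk ends at the set vertex $a_q$, then $u_q=R$ and $q$ is visible. Thus the edge is determined by $b$, the lengths, and the sets $a_i$ at visible indices.

List the visible indices from last to first as $i_0>i_1>\cdots$. Visibility gives $u_{i_s}\ge\ell+u_{i_0}+\dots+u_{i_{s-1}}$, so $u_{i_s}\ge2^s\ell$ by induction. If there were $j+1$ visible indices, then $i_1,\dots,i_j$ would all be less than $q$, and
$$u_{i_1}+\dots+u_{i_j}\ge(2^{j+1}-2)\ell\ge2t\ell.$$
This contradicts (3). Hence at most $j$ indices are visible, which proves the support bound.

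To list all leg edges, enumerate $b$, the lengths, and the sets at visible indices. Store each $v$ sparsely and remove duplicates by sorting. Hub paths and leaves add only a constant factor. ∎

**Lemma 11 (completeness).** If $K$ sets cover $\mathcal U$, then $R_k(G)\le R$.

*Proof.* Choose their set vertices and the hub. A shallow state $(b,\tau,v)$ has a leg of length $R$ to a chosen set containing $b$. Every other vertex is within distance $R$ of the hub. ∎

**Lemma 12 (soundness).** If $R_{Ck}(G)<D$, then at most $h$ sets cover $\mathcal U$.

*Proof.* Fix $b\in\mathcal U$. We define a potential $\Phi$ that bounds the distance from $y_b$ from below. For a state $x=(b',\tau,v)$, put
$$\Psi(x)=D-\max_{a\in A(b)}v(a),\qquad
\Phi(x)=\begin{cases}\min\{\Psi(x),\tau\}&\text{if }b'=b,\\ \Psi(x)&\text{if }b'\ne b.\end{cases}$$
For a set vertex $a$, put $\Phi(a)=R$ if $a\in A(b)$, and $\Phi(a)=D$ otherwise. Put $\Phi(z)=D$.

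Every coordinate of every $v$ is at most $R-1-\ell$. We check how $\Phi$ changes along each kind of connection.

* *Consecutive states on a leg.* The value $\tau$ and every coordinate of $v$ change by at most 1, and hence so does $\Phi$.
* *The last edge of a leg, from $x_{R-1}$ to $a$.* At $x_{R-1}$ we have $\tau\ge R-1$ and $v(a)=R-1-\ell$, and all other coordinates are 0. If $a\in A(b)$, then $\Phi(x_{R-1})\in[R-1,R+1]$ and $\Phi(a)=R$. If $a\notin A(b)$, then the leg has $b'\ne b$, and both potentials equal $D$.
* *A hub path.* Deep states and set vertices have potential in $[R-\ell,D]=[D-R,D]$. So the potentials at the two ends differ by at most the length $R$ of the path.

Since $\Phi(y_b)=0$, it follows that $d(y_b,x)\ge\Phi(x)$ whenever $x$ is a state, a set vertex or the hub.

Now give each vertex a label, independent of $b$, consisting of at most $j+1$ sets.

* A state $(b',\tau,v)$ gets $\operatorname{supp}v$ together with one fixed member of $A(b')$.
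* A set vertex $a$ gets $\{a\}$.
* An interior vertex of a hub path gets the label of the endpoint other than $z$.
* The hub and its leaves get the empty label.

We claim that if $d(y_b,x)<D$, then the label of $x$ contains a member of $A(b)$. For states and set vertices this follows from $\Phi(x)<D$. The hub and its leaves are at distance at least $D$ from $y_b$. If $x$ is interior to a hub path, a path of length less than $D$ from $y_b$ to $x$ avoids $z$. It therefore passes through the other endpoint, which has the same label. This proves the claim.

If $Ck$ vertices have radius less than $D$, every root is at distance less than $D$ from one of them. Their labels therefore form a cover of $\mathcal U$ with at most $(j+1)Ck=h$ sets. ∎

Lemmas 9–12 give the reduction. Suppose $\mathrm{Gap}(k,t,\ell,C)$ could be solved in $O(n^{(k-1)/j-\delta})$ time on graphs with $m=O(n)$. Then $(k-1)$-OV could be solved in time
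$$N^{\max\{j,\;k-1-j\delta\}}\,\mathrm{poly}(M,\log N).$$
Since $j\le k-2$, this would refute the OV hypothesis. This proves Theorem 4. ∎
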